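\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{openproblem}{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Finite clusters in the Cluster-Cluster model]{An elementary proof that clusters stay finite in the Cluster-Cluster model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Cluster-Cluster model on $\Z^d$, where a cluster $C$ tries to
take a random step at rate $|C|^{-\alpha}$ and sticks to a cluster that blocks
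it. We give an elementary proof of the theorem of Berger, Procaccia, Schmid and
Sharon that, for $\alpha\ge0$ and any stationary start from finite clusters, all
clusters stay finite. One mass transport replaces their multiscale flux estimate
and shows that an infinite cluster cannot arise spontaneously. Erasing clock
rings then shows that no cluster becomes infinite by joining an infinite one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preface}
Cluster-cluster aggregation goes back to the simulations of Meakin \cite{Meakin}
and of Kolb, Botet and Jullien \cite{KBJ}. In this model every aggregate
diffuses, and aggregates that collide move together from then on. Berger,
Procaccia, Schmid and Sharon \cite{BPSS} recently studied it on $\Z^d$, with
clusters of size $m$ moving at rate $m^{-\alpha}$. Their first main theorem
states that there is never an infinite cluster when $\alpha\ge0$. In this paper
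we prove that theorem by following one marked particle in each cluster.

\subsection{Definition of the Cluster-Cluster model}
A configuration is a forest in the nearest neighbor lattice $\Z^d$. Its vertices
are the \emph{particles} and its components are the \emph{clusters}.

\begin{definition}\label{def:model}
A Cluster-Cluster process with parameter $\alpha$ is a c\`adl\`ag process
$(\sA_s)_{s\ge0}$ of configurations, in the product topology, which starts from
finite clusters and evolves as follows. Each finite cluster $C$ rings at rate
$|C|^{-\alpha}$, and then draws $r$ uniformly from
$\{\pm\mathrm e_1,\dots,\pm\mathrm e_d\}$. Its blocking edges are
\[
  \partial_rC:=\bigl\{\{v,v+r\}:\ v\in C,\ v+r\notin C,\ v+r\text{ is occupied}\bigr\}.
\]
If there are none, $C$ is translated by $r$. Otherwise $C$ stays in place, a
uniform edge of $\partial_rC$ is added, and we say that $C$ \emph{attaches} to
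the cluster at the other end. Particles are neither created nor destroyed.
\end{definition}

We name particles by their starting sites. Write $\sC_x(s)$ for the cluster of
particle $x$ at time $s$, and $\sK_x(s)$ for the cluster occupying site $x$ at
time $s$ (empty if $x$ is vacant). A process is \emph{stationary} if its law is
invariant under the translations of $\Z^d$, as is the process of \cite{BPSS} when
its starting configuration is stationary.

\begin{remark}\label{rem:infinite}
Two conventions for infinite clusters appear in \cite{BPSS}. In the generator of
\cite[Section~2]{BPSS} they do not ring. In \cite[Remark~1.1]{BPSS}, for
$\alpha=0$ only, an infinite cluster has a rate $1$ clock. We take this to mean
that it keeps one Poisson clock as it grows. At a ring it moves if unblocked,
attaches if it has finitely many blocking edges, and otherwise does nothing. We
work with the first convention and cover the second in
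Section~\ref{sec:moving}.
\end{remark}

\begin{remark}\label{rem:rule}
Definition~\ref{def:model} uses the connection rule as described in Sections
1.1, 2 and~4 of \cite{BPSS}. Taken literally, the set displayed in
\cite[Definition~1.2]{BPSS} would also contain sideways edges to a blocking
cluster. Lemma~\ref{lem:capture} and Appendix~\ref{app} apply to that variant
too, but we make no further claim about it.
\end{remark}

\subsection{Main result}
The following statement contains \cite[Theorem~1]{BPSS}.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $\alpha\ge0$. In every stationary Cluster-Cluster process on
$\Z^d$, almost surely all clusters are finite at all times.
\end{theorem}

The theorem takes the process as given and does not depend on how it is
constructed. The proof uses no result of \cite{BPSS}, and it needs neither
ergodicity, nor uniqueness of the process, nor the Feller property.

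\subsection{Related work}
Growth rates in dimension one were found by Berger, Procaccia and Sharon
\cite{BPS}. In general dimension the only earlier treatment of
Theorem~\ref{thm:main} known to us is \cite{BPSS}. To compare the proofs, note
that a cluster could become infinite in two ways. It could pass through
unboundedly large finite sizes, which we call \emph{spontaneous creation}, or it
could attach to a cluster that is already infinite. This division is taken from
\cite[Appendix~A]{BPSS}.

Spontaneous creation is excluded in \cite[Section~3]{BPSS} by grouping sizes into
smoothed dyadic scales and bounding the flux of mass between scales. For
$\alpha\ge1$ there is a second proof by doubling times in
\cite[Appendix~A]{BPSS}. Lemma~\ref{lem:capture} replaces both with one mass
transport, and needs no scales or differential inequalities.

The second way needs its own argument, because in infinite volume there need not
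be a first infinite cluster. For $\alpha\ge1$ it is excluded in
\cite[Appendix~A]{BPSS} by Gr\"onwall's inequality. As we read it, the flux
balance of \cite[Section~3]{BPSS} involves only finite scales and has no term for
it. Remark~\ref{rem:rods} shows that bounds on those fluxes cannot suffice by
themselves. Sections \ref{sec:pruning} and~\ref{sec:counting} supply this step
for all $\alpha\ge0$.

The tools are classical. Mass transport in percolation is due to H\"aggstr\"om
\cite{Haggstrom} and to Benjamini, Lyons, Peres and Schramm \cite{BLPS}. Our
leaders behave like the roots in Pitman's coalescing forests \cite{Pitman}.
Erasing rings is a form of deletion tolerance; see Lyons and Schramm \cite{LS},
and Halberstam and Hutchcroft \cite{HH} for its use on random forests. Playing the
boundary of a box against its volume is in the spirit of Burton and Keane
\cite{BK} and of the variational principle of Lanford and Ruelle \cite{LR}.

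\subsection{Open Problems}
The argument leaves two natural questions.

\begin{openproblem}
For $\alpha\ge0$, bound the tail of $|\sK_0(t)|$ in terms of the tail of
$|\sK_0(0)|$.
\end{openproblem}

\begin{openproblem}
For $0\le\alpha<1$, decide whether Theorem~\ref{thm:main} holds for the variant
with sideways edges from Remark~\ref{rem:rule}.
\end{openproblem}

\subsection{Organization of the paper}
Section~\ref{sec:graphical} introduces leaders and clocks.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Appendix~\ref{app}, which
that proof does not use, gives a shortcut for $\alpha\ge1$.

\section{Graphical representation of the Cluster-Cluster model}\label{sec:graphical}

Fix $t<\infty$ and consider the process on $[0,t]$. At time $0$, make the
lexicographically first particle of each cluster its \emph{leader}. When $C$
attaches to another cluster, the leader of $C$ loses its title. By induction on
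the number of mergers, every finite cluster has exactly one leader. The
\emph{state} of a site records whether it is occupied, whether it holds a leader,
and which of its $2d$ edges are present.

Let $\omega=(\omega_x)_{x\in\Z^d}$ be independent rate $1$ Poisson clocks on
$(0,t]$ whose rings carry independent uniform marks. A ring at site $x$ is
ignored unless $x$ holds the leader of a finite cluster $C$, in which case we call
it a \emph{ring of $C$}. The mark is then used to accept the ring with
probability $|C|^{-\alpha}\le1$, and to choose the direction and the blocking
edge. A c\`adl\`ag path that obeys these instructions, and changes at no other
time, is \emph{driven by $\omega$}. The feature of the model that we rely on is
the following.
\begin{equation}\label{eq:local}
  \begin{gathered}
  \text{The effect of a ring of $C$ depends only on its mark, on $C$,}\\
  \text{and on which sites adjacent to $C$ are occupied.}
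  \end{gathered}
\end{equation}

We may assume that $\sA$ is driven by $\omega$, that the pair is stationary, and
that the rings after any time are independent of the history up to that time. This
is the usual Poisson embedding. Given $\sA$, place each of its rings at the site
of the leader, with a mark uniform among those that give the observed outcome.
Then add those rings of an independent family of clocks that would be ignored or
rejected. The resulting marked point process has Lebesgue measure as its
compensator at every site, and so is Poisson relative to the joint filtration
\cite[Theorem~II.4.8]{JS}.

Finally, we recall the mass transport principle. If $x$ sends a random mass
$f(x,y)\ge0$ to $y$ in a translation invariant way, then
\begin{equation}\label{eq:mtp}
  \E\sum_x f(x,0)=\E\sum_y f(0,y),
\end{equation}
since $\E f(x,0)=\E f(0,-x)$. In particular, if the expected mass sent is finite,
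then almost surely every point receives a finite mass.

\section{The no blow-up regime}\label{sec:proof}

Call a ring a \emph{capture} if it makes a finite cluster attach to an infinite
one. The plan is as follows. We show that a site in an infinite cluster lies in
infinitely many finite branches, each hanging from the edge of a capture. Silencing
one clock turns such a branch into a finite cluster, at a bounded cost in
probability. This will contradict the fact that a site lies in at most one
cluster.

\subsection{No spontaneous creation}

\begin{lemma}\label{lem:capture}
Almost surely, for every particle $x$ with $|\sC_x(t)|=\infty$, the cluster of
$x$ became infinite in a capture.
\end{lemma}

\begin{proof}
Say that $x$ \emph{follows} $y$ if, for some $s\le t$, the cluster $\sC_x(s)$ is
finite and led by $y$. The leader of $x$ is replaced only when the clock at the
leader's site rings, which happens at rate $1$. So a particle follows at most
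$1+t$ particles on average, and by \eqref{eq:mtp} every particle has finitely many
followers. Whenever $\sC_x(s)$ is finite, it consists of followers of one of the
finitely many leaders of $x$. Hence the finite values of $|\sC_x(s)|$, $s\le t$,
are bounded.

Let $\tau=\inf\{s:|\sC_x(s)|=\infty\}\le t$. By right continuity a finite cluster
stays unchanged for a positive time, so $\tau>0$ and $\sC_x(\tau)$ is infinite. By
the bound above, $\sC_x(\tau-)$ is finite. Thus at time $\tau$ an edge is added
between it and an infinite cluster. Only finite clusters attach, so this is a
capture.
\end{proof}

\subsection{Branches and pruning}\label{sec:pruning}

For a capture $\gamma$, let $s_\gamma\le t$ be its time, $A_\gamma$ the finite
cluster that attaches, and $e_\gamma$ the new edge. Its \emph{root}
$z_\gamma\in A_\gamma$ is the site whose clock rang. We identify captured
particles with their sites at time $t$. By Lemma~\ref{lem:capture}, the sets
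$A_\gamma$ partition the infinite clusters of $\sA_t$. The endpoint of $e_\gamma$
outside $A_\gamma$ lies in $A_{\gamma'}$ for a strictly earlier capture $\gamma'$,
the \emph{parent} of $\gamma$.

\begin{definition}
The branch $B_\gamma$ is the union of $A_\gamma$ and of the sets $A_\delta$ over
all descendants $\delta$ of $\gamma$.
\end{definition}

Two different branches are either disjoint or strictly nested, and $e_\gamma$ is
the only edge of $\sA_t$ that leaves $B_\gamma$.

\begin{lemma}\label{lem:branches}
Almost surely, every site in an infinite cluster of $\sA_t$ lies in branches of
infinitely many finite sizes.
\end{lemma}

\begin{proof}
Every capture has a parent, so the branches containing such a site form an
infinite strictly increasing chain. It remains to see that branches are finite.
Fix a rational $q$. Whenever $\gamma$ occurs after time $q$ and its parent before
time $q$, let each site of $B_\gamma$ send unit mass to $z_\gamma$. Times decrease
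along a line of ancestors, so each site sends at most one unit. By \eqref{eq:mtp}
all these branches are finite, and every $\gamma$ is covered by some $q$.
\end{proof}

Let $S$ be the set of roots of finitely many branches of the same size. To
\emph{prune} them, erase at each $z_\gamma\in S$ all rings from time $s_\gamma$ on,
and call the resulting clocks $\omega^S$. Let $\sA^S$ be the path obtained from
$\sA$ by omitting the corresponding edges $e_\gamma$ and letting the leaders of the
corresponding clusters $A_\gamma$ keep their titles.

\begin{lemma}\label{lem:prune}
The path $\sA^S$ is driven by $\omega^S$. Its finite clusters at time $t$ are
those of $\sA_t$ together with the pruned branches, whose leaders are at $S$.
\end{lemma}

\begin{proof}
The pruned branches have equal sizes, so they are disjoint. An infinite tree
remains an infinite tree when finitely many finite pendant subtrees are removed.
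So at any time the finite clusters of $\sA^S$ are those of $\sA$ and the parts of
the pruned branches captured so far. The latter never ring, since their leaders
sit at silenced sites. Each remaining ring is therefore ignored in both paths, or
is a ring of the same cluster in both. The paths occupy the same sites, so by
\eqref{eq:local} it has the same effect in both. The erased rings did nothing in
$\sA$ apart from the omitted captures.
\end{proof}

Silencing a clock is cheap. For a deterministic finite $S\subset\Z^d$ and a
measurable $g\ge0$, which may also depend on $\sA_0$,
\begin{equation}\label{eq:poisson}
  \E\sum_{\omega'}g(\omega')\le e^{t|S|}\,\E g(\omega),
\end{equation}
where $\omega'$ runs over all ways of choosing one ring at each site of $S$ and
erasing it along with all later rings at that site. Indeed, for $S=\{z\}$, since
rings arrive at rate $1$ independently of the earlier ones, the left side equals
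\[
  \int_0^t\E\bigl[g(\omega)\,\big|\,\omega_z\text{ has no ring in }[s,t]\bigr]\,ds
  \le\int_0^te^{t-s}\,ds\;\E g(\omega)\le e^t\,\E g(\omega).
\]
The general case follows by treating one site at a time.

\subsection{Counting in a box}\label{sec:counting}

If the clocks were known to determine the path, Lemma~\ref{lem:prune} and
\eqref{eq:poisson} with $S=\{0\}$ would show at once that branches of any given
size are at most $e^t$ times as frequent as clusters of that size. It is enough
that, inside a large box, the clocks determine the path up to few possibilities.

Let $\Lambda=\{1,\dots,N\}^d$, and let $D$ be the set of endpoints of the lattice
edges between $\Lambda$ and its complement. Call a driven path \emph{tame} if the
clocks in $\Lambda$ ring at most $N^{d+1}$ times, and the sum of $|C\cap D|$ over
all rings of clusters $C$ is at most $N^{d-1/2}$. For $\sA$, the first quantity
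has mean $tN^d$. The second has mean at most $t|D|=O(N^{d-1})$, because the
cluster at a given site rings at rate at most $1$. So the event $T$ that $\sA$ is
tame has $\BP(T)\to1$ as $N\to\infty$. Pruning increases neither quantity, so it
preserves tameness.

\begin{lemma}\label{lem:log}
There are measurable maps $(F_\ell)_{\ell\in\cL}$, with $\log|\cL|=o(N^d)$, such
that for any clocks $\omega$ and any tame path from $\sA_0$ driven by $\omega$, the
states in $\Lambda$ at time $t$ equal $F_\ell(\sA_0,\omega)$ for some $\ell\in\cL$.
\end{lemma}

\begin{proof}
The \emph{record} of a path lists in order the rings of clusters that meet $D$.
The entry for a ring of $C$ gives the sites of $C\cap D$ with their states, the
number of rings in $\Lambda$ up to and including that instant, and the outcome. The
outcome is a rejection, a move with its direction, or an attachment, whose edge is
specified only if it meets $\Lambda$. For a tame path the record is a word of
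$O(N^{d-1/2})$ letters in an alphabet of size $N^{O(1)}$. Let $\cL$ be the set of
all such words.

Given $\sA_0$, $\omega$ and the record, we replay the path in $\Lambda$ in
chronological order, using the ring counts to place the entries among the rings in
$\Lambda$. A cluster outside $\Lambda\cup D$ cannot affect $\Lambda$ when it rings.
A cluster inside $\Lambda\setminus D$ has all its neighbors in $\Lambda$, so we
know the effect of its ring by \eqref{eq:local}. Any other cluster $C$ meets $D$,
and $C\cap\Lambda$ consists of the sites joined within $\Lambda$ to $C\cap D$. When
it rings we thus know $C\cap(\Lambda\cup D)$, its states and the outcome, and these
determine the new states in $\Lambda$. Let $F_\ell$ be the result of replaying the
word $\ell$, or the empty configuration if $\ell$ cannot be replayed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $m\ge1$. Let $Y$ be the set of roots of the branches of size $m$ contained in
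$\Lambda$. Let $Z$ be the set of sites of the leaders of the clusters of size $m$
contained in $\Lambda$ at time $t$, and let $Z_\ell(\omega)$ be the same set read
off from $F_\ell(\sA_0,\omega)$. For $S\subseteq\Lambda$ put
\[
  g_S(\omega):=\sum_{\ell\in\cL}2^{-|Z_\ell(\omega)|}\,
  \mathbf 1_{\{S\subseteq Z_\ell(\omega)\}},
  \qquad\text{so that}\qquad \sum_{S\subseteq\Lambda}g_S=|\cL|.
\]
On $T\cap\{S\subseteq Y\}$, Lemmas \ref{lem:prune} and~\ref{lem:log} give an $\ell$
with $Z_\ell(\omega^S)=Z\cup S$, and hence $g_S(\omega^S)\ge2^{-|Z|-|S|}$. With
$\kappa:=e^{-t}/2$, inequality \eqref{eq:poisson} therefore yields
\[
  \E\bigl[2^{-|Z|}\kappa^{|S|};\,T,\ S\subseteq Y\bigr]\le\E g_S(\omega).
\]
Summing over $S$ and using $2^\kappa\le1+\kappa$, we obtain
\[
  \E\bigl[2^{\kappa|Y|-|Z|};\,T\bigr]
  \le\E\bigl[2^{-|Z|}(1+\kappa)^{|Y|};\,T\bigr]\le|\cL|.
\]
By Jensen's inequality,
$\E[\kappa|Y|-|Z|\mid T]\le\log_2(|\cL|/\BP(T))=o(N^d)$. Since $|Y|\le N^d$ and
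$\BP(T)\to1$, it follows that $\kappa\,\E|Y|\le\E|Z|+o(N^d)$.

Up to a boundary error $O(mN^{d-1})$, the numbers $m|Y|$ and $m|Z|$ count the
sites of $\Lambda$ lying in a branch, respectively a cluster, of size $m$.
Multiplying by $m/N^d$ and letting $N\to\infty$ gives
\begin{equation}\label{eq:key}
  \BP(0\text{ lies in a branch of size }m)\le2e^t\,\BP(|\sK_0(t)|=m).
\end{equation}
The right side is summable in $m$. By the Borel--Cantelli lemma and
Lemma~\ref{lem:branches}, $\sK_0(t)$ is almost surely finite. This holds at every
site and for every integer $t$. Since clusters only grow, the theorem follows.
\end{proof}

\subsection{The second convention for $\alpha=0$}\label{sec:moving}

Suppose now that infinite clusters have rate $1$ clocks, as in
Remark~\ref{rem:infinite}. At a fixed time, almost surely no infinite cluster has
a finite nonzero number of blocking edges in some direction. Otherwise each of its
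sites could spread unit mass over the endpoints of these edges, contradicting
\eqref{eq:mtp}. By Fubini's theorem the exceptional times form a null set, so
almost surely no infinite cluster ever attaches. Thus infinite clusters never
merge, and Lemmas \ref{lem:capture} and~\ref{lem:branches} hold as before, with
roots carried along when their cluster moves.

Call an infinite cluster \emph{resting} at time $t$ if it has not moved during
$[0,t]$. Run the rest of the proof with the branches of resting clusters only. The
moves of the other infinite clusters are kept in the pruned path. Their rings are
counted in the definition of tameness and entered in the record like any others.
The replay in Lemma~\ref{lem:log} does not use finiteness of the clusters meeting
$D$, and the cluster at a given site still rings at rate at most $1$. So
\eqref{eq:key} holds for these branches, and almost surely there is no resting
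infinite cluster at any rational time.

An infinite cluster that never moves is resting at all large times. One that moves
has a first move, which comes strictly after one of its captures, and it is resting
at all times between the two. Hence there are no infinite clusters. \qed

\appendix
\section{Alternative proof for $\alpha\ge1$}\label{app}

For $\alpha\ge1$ the theorem follows directly from Lemma~\ref{lem:capture}. The
argument is the Gr\"onwall step of \cite[Appendix~A]{BPSS}, written as a mass
transport. It works for any invariant rule that picks an adjacent cluster to attach
to.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\alpha\ge1$]
Let $\theta(s)=\BP(|\sK_0(s)|=\infty)$, and let $H_s$ be the event that $\sK_0(s)$
is finite and adjacent to an infinite cluster. By Lemma~\ref{lem:capture}, the
origin enters an infinite cluster only when the cluster occupying it is captured.
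Hence, for all $t$,
\[
  \theta(t)\le\int_0^t\E\bigl[|\sK_0(s)|^{-1};H_s\bigr]\,ds.
\]
At time $s$, let each site of a finite cluster $C$ send mass $1/|C|$ to every site
that is adjacent to $C$ and lies in an infinite cluster. Such a site receives at
most $2d$, so by \eqref{eq:mtp} the integrand is at most $2d\,\theta(s)$.
Gr\"onwall's inequality gives $\theta\equiv0$.
\end{proof}

\begin{remark}\label{rem:rods}
For merely bounded rates, some property like \eqref{eq:local} is needed. Split the
horizontal planes of $\Z^3$ into lines, parallel to $\mathrm e_1$ and to
$\mathrm e_2$ in alternate planes, with a random parity. Independently give each
line level $k\ge1$ with probability $2^{-k}$, and cut it into rods of length $8^k$
with a uniform offset. Each rod has a rate $1$ clock. At a ring, an unattached rod
attaches to an adjacent infinite cluster if there is one, and otherwise does
nothing.

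A rod of level $k$ touches $8^k$ lines of the plane above it. The probability that
it touches no rod of level $k+1$ there with a ring in $(t2^{-k-1},t2^{-k})$ is at
most $\exp(-c2^k)$, where $c=c(t)>0$. So with positive probability there is an
infinite chain of distinct adjacent rods with decreasing ring times in $(0,t)$. Let
each rod attach at the first of its rings that starts such a chain, to a uniformly
chosen neighbor that has attached earlier. The resulting stationary process obeys
the rule and has infinite clusters with positive probability. Yet no two finite
clusters ever merge, so the flux between finite sizes is zero.
\end{remark}

\end{document}
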